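# A short proof that direct images preserve "same wild ramification"

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yatagawa proved that $Rf_!$ preserves the relation of having the same wild ramification. The proof rests on Vidal's theorems on families of curves, which use equivariant alterations and logarithmic geometry. We give a proof that uses none of these. Its geometric part is an explicit Lefschetz formula for one stable curve over one valuation ring, obtained by a dimension count. The proof works over any excellent local base.

## 1. Introduction

Let $S=\operatorname{Spec}A$, where $A$ is an excellent local ring of residue characteristic $p\ge 0$. The letters $X,Y,Z$ denote separated $S$-schemes of finite type. Coefficient fields $\Lambda,\Lambda',\dots$ are finite, of possibly different characteristics, all different from $p$. We write $K_c(X,\Lambda)$ for the Grothendieck group of constructible sheaves, and $f_!$ for the map induced by $Rf_!$. A *$p$-element* of a profinite group is an element that topologically generates a pro-$p$ group. For $p=0$ this means the identity.

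For $Z$ normal and connected, let $E_{Z/S}\subset\pi_1(Z)$ be the set of $g$ with the following property: every normal compactification $\bar Z$ of $Z$ over $S$ has a geometric point $\bar z$ such that $g$ is conjugate to the image of a $p$-element of $\pi_1(\bar Z_{(\bar z)}\times_{\bar Z}Z)$.

Following [Y], classes $a\in K_c(X,\Lambda)$ and $b\in K_c(X,\Lambda')$ have *the same wild ramification* if $X$ has a finite partition into normal connected locally closed subschemes $Z$, on each of which $a$ and $b$ are virtual local systems satisfying
$$\dim a^g=\dim b^g\qquad\text{for all }g\in E_{Z/S}.$$

**Theorem 1.** *Let $f\colon X\to Y$ be an $S$-morphism. If $a$ and $b$ have the same wild ramification, then so do $f_!a$ and $f_!b$.*

When $A$ is a strictly henselian discrete valuation ring, this is Yatagawa's main theorem [Y, Theorem 0.1].

### Previous work

Deligne and Illusie [I] proved that wild ramification determines the Euler characteristic. Vidal [V1, V2] proved relative versions for a condition on Brauer traces. The condition above comes from Saito–Yatagawa [SY]. Kato [K1] obtained the case $\dim Y\le2$ of Yatagawa's theorem. Guo [G] extended the theorem to wildly compatible systems over excellent regular bases of dimension at most one.

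Yatagawa's proof quotes three facts from [V2] about a Galois cover of a family of curves:

1. Brauer traces on the direct image are expressed by $\ell$-adic traces on the cohomology of the cover.
2. These $\ell$-adic traces are integers independent of $\ell$.
3. They vanish away from wildly ramified elements.

The difficulty lies in (2) and (3). Vidal's method is to alter the family equivariantly into a nodal family over a compactified base, and then to use logarithmic structures. Kato [K2] extended (2) to any relative dimension using alterations, log smooth base change and log nearby cycles. Lu and Zheng ([LZ] and the appendix to [K2]) proved (2) over arbitrary valuation rings. They use the theory of compatible systems, together with alterations and absolute purity.

### What is new

We fix a single valuation on an algebraically closed field before choosing any model. The stable model of a curve then exists without base change, and its uniqueness makes it equivariant. One formula on this model, formula (3.1), gives both independence of $\ell$ and a fixed point. The fixed point directly produces a ramified valuation, so no other model has to be considered.

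This removes alterations, logarithmic geometry and nearby cycles from the proof. The remaining geometric input is the properness of $\overline{\mathcal M}_{g,n}$, which is already an ingredient of de Jong's alterations. We also need no perfect complexes over group rings and no functoriality properties of $E_{Z/S}$. No result of the papers above is assumed. The more general base is a by-product.

Several ideas are borrowed, and are reproved in the form needed:

- Proposition 2 is a version of Gabber's valuative criterion [V2, §6]; see also [LZ, §4] and [K3, §6].
- The reduction to curves is Vidal's.
- Lemma 5, and the device of varying $\ell$ to exclude elements that are not $p$-elements, go back to [I] and [V1].
- The normalized trace in §2 is from [SY].
- The filtration in §3 is that of Grothendieck's orthogonality theorem (SGA 7, IX).

### Standard results used

From étale cohomology we use the basic formalism of $Rf_!$, proper base change, and Poincaré duality and the Lefschetz formula for smooth projective curves. We also use the following.

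**(A) Valuations** ([B, V §2, VI §8], [St, Tag 0ASJ]). Let $R$ be a valuation ring of a field $F$. Its extensions to an algebraic closure $\bar F$ are strictly henselian and are conjugate under $\operatorname{Aut}(\bar F/F)$. The stabilizer of an extension surjects onto the automorphism group of the residue field extension. The local ring of a smooth $R$-curve at a generic point of its closed fibre is a valuation ring, being essentially étale over a Gauss valuation ring.

**(B) Stable curves** ([DM], [Kn]). For $n\ge3$, the stack $\overline{\mathcal M}_{g,n}$ is a proper Deligne–Mumford stack over $\mathbf Z$. In particular it has finite diagonal and a finite cover by a scheme [LMB, 16.6]. Near a node, a nodal family is étale locally of the form $uv=\pi$, with $\pi$ a function on the base [St, Tag 0CBY].

**(C) Brauer characters** ([Se, §18]). Let $G$ be a finite group and $G_{\rm reg}$ its set of elements of order prime to $\ell$. Over a sufficiently large field of characteristic $\ell$, the irreducible Brauer characters form a basis of the class functions on $G_{\rm reg}$.

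Here, for an operator $\sigma$ of order prime to $\ell$ on a finite-dimensional $\Lambda$-vector space $M$, the Brauer trace $\operatorname{Br}(\sigma,M)\in\overline{\mathbf Q}_\ell$ is the sum of the Teichmüller lifts of its eigenvalues. Traces on $H^*$ are alternating sums.

## 2. Wild points

An automorphism of a field is *inertial* at a valuation ring $R$ of that field if it preserves $R$ and acts trivially on $R/\mathfrak m_R$. We use the following lifting property.

> **(L)** Let $F/K$ be a normal algebraic extension. A $p$-element of $\operatorname{Aut}(F/K)$ that is inertial at $R$ extends to a $p$-element of $\operatorname{Aut}(\bar F/K)$ that is inertial at an extension $\bar R$ of $R$.

Indeed, by (A), any extension of the automorphism can be corrected by an element of $\operatorname{Aut}(\bar F/F)$ so as to be inertial at $\bar R$. Now take its $p$-part.

A valuation ring $R$ of a field over $A$ is *centred* if $A$ maps into $R$ by a local homomorphism. Its residue characteristic is then $p$.

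**Definition.** A *wild point* $\xi=(\bar x,O,\sigma)$ of $X$ consists of:

- a geometric point $\bar x\colon\operatorname{Spec}\Omega\to X$, where $\Omega$ is an algebraic closure of the residue field $\kappa(x)$;
- a centred valuation ring $O$ of $\Omega$, possibly trivial;
- a $p$-element $\sigma\in\operatorname{Aut}(\Omega/\kappa(x))$ that is inertial at $O$.

Put $\xi^n=(\bar x,O,\sigma^n)$. For $a\in K_c(X,\Lambda)$, put
$$t_a(\xi)=\operatorname{Br}(\sigma,a_{\bar x}),\qquad d_a(\xi)=\dim (a_{\bar x})^\sigma .$$
Both are well defined and additive in $a$, because $\sigma$ acts on stalks with order invertible in $\Lambda$.

**Proposition 2.** *The classes $a$ and $b$ have the same wild ramification if and only if $d_a(\xi)=d_b(\xi)$ for every wild point $\xi$ of $X$.*

*Proof.* Suppose they have the same wild ramification, and let $(\bar x,O,\sigma)$ lie on a stratum $Z$. It suffices to show that $\sigma$ maps into $E_{Z/S}$.

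Let $\bar Z$ be a normal compactification. By properness, $\bar x$ extends to $\operatorname{Spec}O\to\bar Z$, and the closed point gives a geometric point $\bar z$. Since $O$ is strictly henselian, this map has a unique pointed lift to $\bar Z_{(\bar z)}$. By uniqueness, the lift is $\sigma$-invariant. Hence $\operatorname{Spec}\Omega^\sigma\to Z$ factors through $\bar Z_{(\bar z)}\times_{\bar Z}Z$. So $\sigma$ comes from a $p$-element of the fundamental group of that scheme, as required.

Conversely, suppose $d_a=d_b$. By noetherian induction it suffices to find one nonempty open stratum in $X_{\rm red}$. We may therefore assume that $X$ is normal and connected, and that $a,b$ are virtual representations of the group $G$ of a connected Galois étale cover with function field $F$. Let $\Sigma$ be the set of $p$-elements $g\in G$ with $\dim a^g\ne\dim b^g$.

Let $\mathcal R$ be the set of centred valuation rings of $F$. It is closed in $\{0,1\}^F$, hence compact. By (L) and the hypothesis, no $g\in\Sigma$ is inertial at any $R\in\mathcal R$. Since $g$ has finite order, there is therefore $u\in R$ with $gu-u\notin\mathfrak m_R$. Equivalently, $gu\neq u$ and
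$$u\in R,\qquad (gu-u)^{-1}\in R. \tag{2.1}$$
This is an open condition on $R$. So there is a finite set $\Phi\subset F$ such that, for every $(g,R)\in\Sigma\times\mathcal R$, both elements in (2.1) can be chosen in $\Phi$. Enlarge $\Phi$ so that it is $G$-stable and generates $F$ as a field over the image of $A$.

Let $W$ be the normalization of the closure of $\operatorname{Spec}F$ in $(\mathbf P^1_S)^\Phi$. It carries an action of $G$, and it is projective over $S$ by excellence. The quotient $\bar U=W/G$ is a normal compactification of a dense open subscheme $U\subset X$. We claim that the image of $E_{U/S}$ in $G$ misses $\Sigma$, so that $U$ is the required stratum.

Suppose $g\in\Sigma$ lies in that image. For a geometric point $\bar z$ of $\bar U$, the connected components of $W\times_{\bar U}\bar U_{(\bar z)}$ correspond to the geometric points of $W$ over $\bar z$. The image in $G$ of the local fundamental group stabilizes one of them. Thus the fixed scheme $W^g$ is nonempty. Being proper over $S$, it has a point $w$ over the closed point of $S$.

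Choose $R\in\mathcal R$ dominating $\mathcal O_{W,w}$. For each $\phi\in\Phi$, either $\phi$ or $\phi^{-1}$ lies in $\mathcal O_{W,w}$. Hence $\Phi\cap R\subset\mathcal O_{W,w}$. So for some $u$, both $u$ and $(gu-u)^{-1}$ lie in $\mathcal O_{W,w}$. This is impossible, since $w\in W^g$ gives $gu-u\in\mathfrak m_w$. ∎

We will prove the following trace formula.

**Theorem 3.** *Let $f\colon X\to Y$ be an $S$-morphism, let $a_i\in K_c(X,\Lambda_i)$ be finitely many classes, and let $\eta$ be a wild point of $Y$. There are finitely many wild points $\xi_j$ of $X$ and rational numbers $c_j$, independent of $i$, such that*
$$t_{f_!a_i}(\eta)=\sum_j c_j\,t_{a_i}(\xi_j)\qquad\text{for all }i.$$

**Theorem 3 implies Theorem 1.** For an algebraic number $x$, put $\tau(x)=\operatorname{Tr}_{L/\mathbf Q}(x)/[L:\mathbf Q]$, where $L$ is any number field containing $x$. The map $\tau$ is $\mathbf Q$-linear.

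If $p>0$, then $\tau$ sends a root of unity of order $1$, $p$, or $p^m$ with $m\ge2$, to $1$, $-1/(p-1)$, or $0$ respectively. Therefore
$$\tau(t_a(\xi))=\frac{p\,d_a(\xi)-d_a(\xi^p)}{p-1}.$$
If $p=0$, then $t_a=d_a$. In the other direction, for any $q\ge1$ such that $\sigma^q$ acts trivially on the stalks involved,
$$d_a(\xi)=\frac1q\sum_{n=1}^{q}t_a(\xi^n)=\frac1q\sum_{n=1}^{q}\tau(t_a(\xi^n)).$$
By Proposition 2, having the same wild ramification is thus equivalent to the equality $\tau\circ t_a=\tau\circ t_b$ on wild points. Apply Theorem 3 to the pair $a,b$, and then apply $\tau$. This shows that the equality passes to $f_!a$ and $f_!b$. ∎

## 3. A Lefschetz formula for a curve over a valued field

In this section $O$ is a valuation ring with algebraically closed fraction field $\Omega$, maximal ideal $\mathfrak m$, and residue field $k$ of characteristic $p$. The field $k$ is algebraically closed. Let $\sigma$ be an automorphism of $\Omega$ that is inertial at $O$. Automorphisms act on the left on functions, and hence on cohomology.

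**Proposition 4.** *Let $C$ be a smooth projective connected curve over $\Omega$, let $D$ be a finite set of at least three closed points, and put $V=C\setminus D$. Let $\gamma$ be a $\sigma$-semilinear automorphism of $V$.*

*(a) The trace $\operatorname{Tr}(\gamma,H_c^*(V,\mathbf Q_\ell))$ is an integer independent of $\ell\ne p$.*

*(b) If this trace is nonzero, then $\gamma$ is inertial at some valuation ring of $\Omega(C)$ dominating $O$.*

*Proof.* **Step 1: the model.** The automorphism $\gamma$ extends to $C$ and permutes $D$. The pointed curve $(C,D)$ has a stable model $\mathcal C$ over $O$. To see this, lift its moduli point to the finite cover in (B) and apply the valuative criterion of properness.

Since the diagonal of the moduli stack is finite, an isomorphism between the generic fibres of stable models extends uniquely. Apply this to $\mathcal C$ and its base change by $\sigma$, renumbering the marked points. It follows that $\gamma$ extends to $\mathcal C$. It acts *$k$-linearly* on the closed fibre $C_0$.

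At a node of $C_0$, the model is étale locally the spectrum of
$$O[u,v]/(uv-c^2),\qquad 0\ne c\in\mathfrak m .$$
The parameter is a square because $\Omega$ is algebraically closed, and it is nonzero because $C$ is smooth. This ring equals $O[u^{\pm1}]\cap O[v^{\pm1}]$ inside $\Omega(u)$, so it is normal. Thus $\mathcal C$ is a normal integral scheme, and a finite étale torsor on $\mathcal C$ that is trivial on $C$ is trivial.

Proper base change gives $H^*(\mathcal C,\mathbf Z/\ell^m)=H^*(C_0,\mathbf Z/\ell^m)$. Restricting to $C$ and passing to $\mathbf Q_\ell$-coefficients, we obtain a $\gamma$-equivariant ring homomorphism
$$H^*(C_0)\longrightarrow H^*(C)$$
that is injective on $H^1$.

**Step 2: the formula.** Let $\nu\colon\widetilde C_0\to C_0$ be the normalization. Among the nodes fixed by $\gamma$, let $n_+$ be the number whose two branches are preserved, and $n_-$ the number whose branches are exchanged. We claim that
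$$\operatorname{Tr}(\gamma,H_c^*(V))=\operatorname{Tr}(\gamma,H^*(\widetilde C_0))-2n_++2n_--\#D^\gamma. \tag{3.1}$$

The cokernel of $\mathbf Q_\ell\to\nu_*\mathbf Q_\ell$ is supported at the nodes $z$. Its space of sections is $N=\bigoplus_z\mathbf Q_\ell^{\nu^{-1}(z)}/\mathbf Q_\ell$. The long exact sequence gives $H^2(C_0)\cong H^2(\widetilde C_0)$ and exact sequences
$$0\to T\to H^1(C_0)\to H^1(\widetilde C_0)\to0,$$
$$0\to\mathbf Q_\ell\to H^0(\widetilde C_0)\to N\to T\to0,$$
the first of which defines $T$.

Cup products on $C_0$ can be computed on $\widetilde C_0$, where $T$ maps to zero. So $T$ is orthogonal to $H^1(C_0)$ inside $H^1(C)$. The genus of $C$ is the arithmetic genus of $C_0$, namely $\frac12\dim H^1(\widetilde C_0)+\dim T$. Therefore
$$\dim T+\dim H^1(C_0)=\dim H^1(C).$$
By Poincaré duality, $H^1(C_0)$ is exactly $T^\perp$.

The automorphism $\gamma$ acts trivially on $H^2(C)$. Indeed, it preserves degrees of divisors, and $\sigma$ fixes the $\ell$-power roots of unity because they inject into $k$. So $H^1(C)$ has a $\gamma$-stable filtration with graded pieces
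$$T,\qquad H^1(\widetilde C_0),\qquad T^\vee .$$
If $\gamma$ stabilizes exactly $r$ components of $\widetilde C_0$, its trace on $T$ is $1-r+n_+-n_-$. The same holds for $\gamma^{-1}$, so this is also the trace of $\gamma$ on $T^\vee$. Hence
$$\begin{aligned}\operatorname{Tr}(\gamma,H^*(C))&=2-\operatorname{Tr}(\gamma,H^1(\widetilde C_0))-2(1-r+n_+-n_-)\\&=\operatorname{Tr}(\gamma,H^*(\widetilde C_0))-2n_++2n_-.\end{aligned}$$
Removing $D$ gives (3.1).

By the classical Lefschetz formula, the first term on the right of (3.1) is the intersection number of the graph of $\gamma$ with the diagonal in $\widetilde C_0\times_k\widetilde C_0$. This proves (a).

**Step 3: the valuation.** Suppose (3.1) is nonzero. A fixed point of $D$ specializes to a fixed smooth point of $C_0$. So $\gamma$ fixes either a closed point of $\widetilde C_0$ or a node of $C_0$.

It suffices to find a $\gamma$-stable valuation ring $R_1$ of $\Omega(C)$, dominating $O$, whose residue field is the function field of a smooth projective $k$-curve on which $\gamma$ fixes a closed point. The preimage in $R_1$ of the local ring of that point is then a $\gamma$-stable valuation ring dominating $O$. Its residue field is $k$, so $\gamma$ is inertial at it.

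If $\gamma$ fixes a closed point of $\widetilde C_0$, take for $R_1$ the local ring of $\mathcal C$ at the generic point of the corresponding component. This is a valuation ring by (A).

If $\gamma$ fixes a node $z$, we blow up once. Let $B=\mathcal O_{\mathcal C,z}$, and let $J$ be the first Fitting ideal of the module of differentials of $B$ over $O$. This ideal is $\gamma$-stable, and in the étale chart it is $(u,v)$. Thus $J\cap O=c^2O$, so $\sigma(c)/c$ is a unit. The subring
$$B'=B[J/c]\subset\Omega(C)$$
is therefore $\gamma$-stable.

The formation of $B'$ commutes with flat base change, and in the chart it gives $O[s,s^{-1}]$ with $s=u/c$. Hence $B'$ is a localization of a smooth $O$-algebra. Since $\mathfrak m_B=\mathfrak mB+J$ and $J\subset cB'$, we have
$$B'/\mathfrak mB'=B'\otimes_Bk\cong k[s,s^{-1}].$$
By (A), $R_1=B'_{\mathfrak mB'}$ is a $\gamma$-stable valuation ring dominating $O$, with residue field $k(s)$. Every automorphism of $\mathbf P^1_k$ fixes a closed point. This proves (b). ∎

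## 4. Proof of Theorem 3

We first pass from sheaves to covers. Let $K$ be a field of characteristic $0$ or $p$, with algebraic closure $\Omega$, and let $\sigma\in\operatorname{Aut}(\Omega/K)$ be a $p$-element. Let $V\to U$ be a Galois étale cover of curves over $K$, with group $G$. A representation $M$ of $G$ defines a local system $\mathcal F_M$ on $U$. For $g\in G$ and $\ell\ne p$, put
$$L_\ell(g)=\operatorname{Tr}\bigl(g\otimes\sigma,\,H^*_c(V_\Omega,\mathbf Q_\ell)\bigr).$$
This is a class function on $G$.

**Lemma 5.** *If $\ell$ divides the order of $g$, then $L_\ell(g)=0$. For every representation $M$ of $G$ over a finite field $\Lambda$ of characteristic $\ell$,*
$$\operatorname{Br}\bigl(\sigma,H^*_c(U_\Omega,\mathcal F_M)\bigr)=\frac1{|G|}\sum_{g\in G_{\rm reg}}L_\ell(g)\operatorname{Br}(g,M). \tag{4.1}$$

*Proof.* After enlarging $\Lambda$, write $\Lambda=\mathfrak o/\lambda$, where $\mathfrak o$ is the ring of integers of a finite extension of $\mathbf Q_\ell$ containing the $|G|$-th roots of unity, and $\lambda$ is a uniformizer. The left side of (4.1) is additive in $M$. By (C), it is obtained by applying to the Brauer character of $M$ a linear form $I$ on the class functions on $G_{\rm reg}$.

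Let $P$ be an $\mathfrak o[G]$-lattice with character $\phi$. The Brauer character of $P/\lambda$ is $\phi|_{G_{\rm reg}}$. The modules $H^i=H^i_c(U_\Omega,\mathcal F_P)$ are finitely generated over $\mathfrak o$. Their automorphism groups have open pro-$\ell$ subgroups, so $\sigma$ acts on them with finite order prime to $\ell$. For any such module $H$,
$$\operatorname{Br}(\sigma,H/\lambda)-\operatorname{Br}(\sigma,H[\lambda])=\operatorname{Tr}(\sigma,H[1/\ell]).$$
Indeed, both sides are additive in $H$, they agree when $H$ is free, and they vanish when $\lambda H=0$.

Now use the exact sequences
$$0\to H^i/\lambda\to H^i_c(U_\Omega,\mathcal F_{P/\lambda})\to H^{i+1}[\lambda]\to0$$
and the identity $H^i[1/\ell]=(H^i_c(V_\Omega,\mathbf Q_\ell)\otimes_{\mathbf Z_\ell}P)^G$. They give
$$I(\phi|_{G_{\rm reg}})=\frac1{|G|}\sum_{g\in G}L_\ell(g)\phi(g).$$
By linearity, this holds for every class function $\phi$ on $G$. Taking the indicator function of a conjugacy class outside $G_{\rm reg}$ gives the vanishing. Taking the Brauer character of $M$, extended by zero, gives (4.1). ∎

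*Proof of Theorem 3.* Write $\eta=(\bar y,O,\sigma)$, $K=\kappa(y)$ and $\Omega=\operatorname{Frac}O$. By base change,
$$t_{f_!a_i}(\eta)=\operatorname{Br}\bigl(\sigma,H^*_c(X_{\bar y},a_i)\bigr).$$

**Finite fibres.** If $X_y$ is finite, the cohomology is the direct sum of the stalks at the points of $X_y(\Omega)$. These summands are permuted by $\sigma$, so only the fixed points contribute. Each fixed point $\bar x$ gives a wild point $(\bar x,O,\sigma)$ of $X$. The formula holds with these points and all $c_j=1$.

**Reduction to the affine line.** If the theorem holds for two composable morphisms, it holds for their composite, by substituting one formula into the other. By additivity over a finite partition of $X$, we may assume that $X$ is affine. Then $f$ is an immersion $X\to\mathbf A^n_Y$ followed by $n$ projections. Immersions have finite fibres, so it remains to treat $\mathbf A^1_Y\to Y$.

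Choose a dense open subscheme $U\subset\mathbf A^1_K\setminus\{0,1\}$ and a connected Galois étale cover $V\to U$, with group $G$, such that each $a_i|_U$ comes from a virtual representation $M_i$ of $G$. The finite complement of $U$ in the fibre contributes as in the first case. It remains to treat the contribution of $U$.

**The curve.** Each component of $V_\Omega$ has at least three points at infinity, since it has points over $0$, $1$ and $\infty$. Only the components stabilized by $g\otimes\sigma$ contribute to $L_\ell(g)$. By Proposition 4(a), $L_\ell(g)$ is an integer $L(g)$ independent of $\ell\neq p$.

If $g$ is not a $p$-element, choose a prime $\ell\ne p$ dividing its order. Lemma 5 then gives $L(g)=0$. So (4.1) reads, for every $i$,
$$\operatorname{Br}\bigl(\sigma,H^*_c(U_\Omega,a_i)\bigr)=\sum_{g:\,L(g)\ne0}\frac{L(g)}{|G|}\operatorname{Br}(g,M_i), \tag{4.2}$$
and every $g$ in this sum is a $p$-element.

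Fix such a $g$. By Proposition 4(b), $\gamma=g\otimes\sigma$ stabilizes a component of $V_\Omega$ and is inertial at a valuation ring $R$ of its function field $F$. The ring $R$ dominates $O$, so it is centred.

The field $F$ is a compositum of $K(V)$ and $\Omega$, so it is normal and algebraic over $K(U)$. The automorphism $\gamma$ restricts to $g$ on $K(V)$ and to $\sigma$ on $\Omega$. It is therefore a $p$-element of $\operatorname{Aut}(F/K(U))$. By (L), it extends to give a wild point $\xi_g$ of $\mathbf A^1_Y$ over the generic point of $U$. Its automorphism restricts to $g$ on $K(V)$, so
$$t_{a_i}(\xi_g)=\operatorname{Br}(g,M_i)\qquad\text{for all }i.$$
Thus (4.2) has the required form. This proves Theorem 3, and with it Theorem 1. ∎
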